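\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\opd}{\mathscr{O}}
\newcommand{\com}{\mathfrak{uCom}}
\newcommand{\ass}{\mathfrak{uAss}}
\newcommand{\GA}{\mathrm{GA}}
\newcommand{\TA}{\mathrm{TA}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\cyl}{\mathrm{Cyl}}

\title{On stable tameness for free algebras and the Jacobian class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

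\begin{abstract}
For $F$ an automorphism of a polynomial algebra in $n$ variables over a field, the automorphism $F\times \id$ in $2n$ variables is shown to be the special fibre of a one-parameter family of tame automorphisms. Hence the tame automorphisms are Zariski dense in the stable automorphism group, which solves the stable form of Shafarevich's density problem. Stable density also holds for free associative algebras. The method applies over any operad, subject to the vanishing of a class in $K_1$ of the enveloping algebra, the multiplicative counterpart of Powell's generalized divergence.

For differential graded algebras no limit is required. Isomorphic cell algebras are proved to be stably tame isomorphic in the sense of Chekanov. When the generators have non-negative degree, a Whitehead torsion determines which quasi-isomorphic algebras are stably tame isomorphic.
\end{abstract}

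\maketitle

\section{Introduction}

For $k$ an algebraically closed field, the group $\GA_n(k)$ of automorphisms of $k[x_1,\ldots,x_n]$ is an ind-group, the union of the varieties of automorphisms of bounded degree. Shafarevich \cite{Sha66,Sha81} asserted that, in characteristic zero, the tame subgroup $\TA_n(k)$ is dense. His argument compares Lie algebras, using a criterion that Furter and Kraft \cite{FK} showed to be false. Density for $n\geq 3$ was thereby left as a problem.

Three kinds of partial result are relevant. Edo and Poloni \cite{EP} exhibited particular wild automorphisms in dimension three that are limits of tame ones. Anick \cite{An} proved density in characteristic zero for the power series topology, in which the approximating automorphisms have unbounded degree. Finally, one can add variables. The Nagata automorphism is wild \cite{SU} but stably tame \cite{Sm}, and Berson, van den Essen and Wright \cite{BEW} proved stable tameness for all two-dimensional automorphisms over a regular ring. The stable tameness conjecture predicts this for every automorphism. To our knowledge, even the weaker statement that every automorphism is stably a limit of tame ones was not known.

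The infinitesimal version of such stable questions was treated by Powell \cite{Pow}. For a binary operad $\opd$, he showed that the generalized divergence controls, after adding variables, which derivations of a free $\opd$-algebra are generated in degree one. The divergence takes values in $U/[U,U]$, where $U$ is the enveloping algebra. The argument has two steps. A derivation is first reduced to a \emph{pointed} one, that is, to an element of $U$ acting linearly on a new variable \cite[\S 11]{Pow}. The pointed derivations that lie in $[U,U]$ are then disposed of \cite[\S 12]{Pow}.

Here these two steps are carried out for automorphisms. Pointed derivations are replaced by invertible matrices over $U$ acting on new variables, and $U/[U,U]$ by $K_1(U)$. The divergence becomes the \emph{Jacobian class} $\kappa(F)\in K_1(U)/k^\times$. This class vanishes for the commutative and the associative operads, which leads to:

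\begin{THM}[Corollary \ref{cor:dense}]
\label{THM:dense}
Let $k$ be a field and $F\in\GA_n(k)$. There is an automorphism $T\in \GA_{2n}(k[t])$ that is tame over $k[t,t^{-1}]$ and specializes at $t=0$ to $F\times\id_n$. In particular, for $k$ algebraically closed, $\bigcup_n\TA_n(k)$ is dense in the ind-group $\bigcup_n \GA_n(k)$.

These statements also hold for free associative algebras, with $2n$ replaced by an integer depending on $F$.
\end{THM}

For polynomial algebras and $n\geq 3$ the family is explicit. Writing $JF$ for the Jacobian matrix, it is
\[
T(x,y)=\Big(F(x)+t\,JF(x)\,y,\ \ t^{-1}\big(F^{-1}(F(x)+t\,JF(x)\,y)-x\big)\Big).
\]
The parameter $t$ can be replaced by a prime number, which solves the stable form of the lifting problem:

\begin{THM}[Corollary \ref{cor:lift}]
\label{THM:lift}
If $F\in\GA_n(\mathbb F_p)$ has Jacobian determinant one, then $F\times\id_n$ is the reduction of an element of $\GA_{2n}(\zed)$.
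\end{THM}

The passage to a limit becomes unnecessary if the new variables are allowed to be boundaries. This is the stabilization used by Chekanov \cite{Ch} in Legendrian contact homology (see \cite{EN} for a survey). His invariant is a finitely generated free differential graded algebra with triangular differential, called a \emph{cell algebra} below, taken up to \emph{stable tame isomorphism}. The definition raises two questions. Does the word `tame' change the equivalence relation, given that free algebras have wild automorphisms \cite{Um}? How much finer is the relation than quasi-isomorphism? For algebras with zero homology the second question is understood \cite{Ch,EN}; we know of no general answer to either.

\begin{THM}[Theorem \ref{thm:redundant}]
\label{THM:redundant}
Stably isomorphic cell algebras over a field are stably tame isomorphic.
\end{THM}

\begin{THM}[Theorem \ref{thm:torsion}]
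\label{THM:torsion}
Let $A$ and $B$ be cell algebras over a field $k$ with generators in non-negative degrees, and set $H=H_0(B)$. Then $A$ and $B$ are stably tame isomorphic if and only if their generating sets have the same Euler characteristic and there is a quasi-isomorphism $A\to B$ whose torsion in $K_1(H\otimes H\op)/k^\times$ is zero.
\end{THM}

The torsion condition cannot be dropped, whatever the field (Example \ref{exam:torsion}).

The limits of these results are as follows. Theorem \ref{THM:dense} does not decide density in a fixed dimension, nor the stable tameness conjecture; it shows that the conjecture is equivalent to the stable tame group being closed. Theorem \ref{THM:redundant} holds for all gradings. In the presence of generators of negative degree, Theorem \ref{THM:torsion} is replaced only by a reduction to a linear problem (Proposition \ref{prop:linearize}).

\subsection{Organization of the paper}
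Part \ref{part:background} introduces the Jacobian class and proves that it vanishes in the cases of interest. Part \ref{part:limits} gives the normal form for automorphisms and deduces Theorems \ref{THM:dense} and \ref{THM:lift}. Part \ref{part:dg} treats differential graded algebras, proving Theorem \ref{THM:redundant} in Section \ref{sect:cyl} and Theorem \ref{THM:torsion} in Section \ref{sect:torsion}.

\subsection{Standard notation}
\begin{itemize}
\item[-] $R$ is a commutative ring and $k$ is a field.
\item[-] $\com$ and $\ass$ are the operads encoding unital commutative and unital associative algebras.
\item[-] For $H$ an associative algebra, $H^e:=H\otimes H\op$, with no Koszul signs if $H$ is graded.
\end{itemize}

\subsection{Acknowledgements}
The strategy is taken from \cite{Pow}. The automorphism used in Proposition \ref{prop:normal} is a deformation to the normal cone, in the manner of Asanuma \cite{As}. Constructions of this type were used by Berson, Bikker and van den Essen \cite{BBE} to produce stable coordinates; the contribution here is to combine this with the vanishing of the Jacobian class. Proposition \ref{prop:E} is a graded form of results of Gersten \cite{Ge} and Waldhausen \cite{Wa}. The cylinder of Section \ref{sect:cyl} is that of Baues and Lemaire \cite{BL}, and Section \ref{sect:torsion} is modelled on Whitehead's simple homotopy theory \cite{Co}.

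\part{Background}
\label{part:background}

\section{Pointed automorphisms and the Jacobian class}

This Section sets up the multiplicative analogue of the generalized divergence. Throughout, $\opd$ is an operad in $R$-modules, in which operations of arity zero are allowed.

\subsection{Definitions}

\begin{nota}
Write $\opd(x)$ for the free $\opd$-algebra on $x=(x_1,\ldots,x_n)$. An endomorphism is identified with a tuple $F\in\opd(x)^n$, and $G\circ F:=G(F)$. The automorphism group is $\GA_n(R)$, the operad being understood.

An automorphism is \emph{elementary} if it replaces one variable $x_i$ by $ux_i+w$, where $u\in R^\times$ and $w$ does not involve $x_i$. These generate the tame subgroup $\TA_n(R)$, which contains the permutations of the variables. For $y=(y_1,\ldots,y_m)$, set $F\times\id_m:=(F(x),y)$.
\end{nota}

The enveloping algebra $U$ of $\opd(x)$ is the part of $\opd(x,y_1)$ that is linear in $y_1$, with product given by substitution for $y_1$. It is $R[x]$ for $\com$ and $R\langle x\rangle^e$ for $\ass$. An $m$-tuple of elements of $\opd(x,y)$ that are linear in $y$ can be written uniquely as $My$, where $M$ is an $m\times m$ matrix over $U$.

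\begin{defn}
For $M\in \mathrm{GL}_m(U)$, the associated \emph{pointed automorphism} is $P_M:=(x,My)$.
\end{defn}

One has $P_M\circ P_N=P_{MN}$, and $P_M$ is elementary when $M$ is an elementary matrix.

The Jacobian matrix $JF$ of an endomorphism is defined by requiring $JF\,y$ to be the part of $F(x+y)$ that is linear in $y$. The chain rule reads $J(G\circ F)=JG(F)\,JF$, so that $JF$ is invertible when $F$ is.

\begin{defn}
For $R=k$ and $F\in\GA_n(k)$, the \emph{Jacobian class} $\kappa(F)$ is the class of $JF$ in $K_1(U)/k^\times$.
\end{defn}

Thus $\kappa(F)=0$ if and only if, for some $m\geq n$, the matrix $JF\oplus 1_{m-n}$ is a product of elementary matrices and of a matrix $\mathrm{diag}(c,1,\ldots,1)$ with $c\in k^\times$.

\begin{rem}
If $D$ is a derivation and $\varepsilon^2=0$, then $J(x+\varepsilon D(x))=1+\varepsilon JD$. The trace of $JD$ in $U/[U,U]$ is the generalized divergence of $D$.
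\end{rem}

\subsection{The cases $\com$ and $\ass$}

The associative case is treated with gradings, as required in Part \ref{part:dg}. Let $\Gamma$ be an abelian group.

\begin{defn}
A $\Gamma$-graded $k$-algebra $\Lambda$ has \emph{property (E)} if the following holds. Any two finite homogeneous bases of a graded $\Lambda$-module, once the same further basis elements have been adjoined to both, are related by reorderings and by homogeneous substitutions
\[
v_i\mapsto uv_i+\textstyle\sum_{j\neq i}v_j\lambda_j,\qquad u\in k^\times,\ \lambda_j\in\Lambda .
\]
\end{defn}

\begin{prop}
\label{prop:E}
For $X$ and $Y$ finite $\Gamma$-graded sets, $k\langle Y\rangle\otimes k\langle X\rangle$ has property (E).
\end{prop}

\begin{proof}
The field $k$ has property (E). It therefore suffices to show that, if a free algebra $C=k\langle Y\rangle$ has the property, then so does $C\otimes k\langle X\rangle$; this is applied first with $Y=\emptyset$.

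We use the fact that a finitely generated graded submodule of a graded free $C$-module has a finite homogeneous basis. Indeed, its reduced one-sided Gr\"obner basis is a module basis (cf.\ \cite[Chapter 2]{Cohn}), and this is homogeneous.

Let $M$ be the transition matrix between two bases. Setting $X=0$ gives a transition matrix over $C$, so by hypothesis we may assume that this is the identity. Suppose that an entry of $M$ has the form $m+\xi w$, where $\xi\in X$ and $w$ is a monomial of positive length in $X$ with coefficient in $C$. Adjoin a basis element of the appropriate degree and use Higman's identity
\[
\begin{pmatrix}1&-\xi\\0&1\end{pmatrix}
\begin{pmatrix}m+\xi w&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\w&1\end{pmatrix}
=\begin{pmatrix}m&-\xi\\w&1\end{pmatrix}.
\]
After finitely many such steps, $M=1-\sum_{\xi\in X}\xi N_\xi$, where the $N_\xi$ are homogeneous endomorphisms of a graded free $C$-module $Q$ of finite rank.

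In the completion with respect to $X$, the inverse of $M$ is $\sum_w wN_w$, where $w$ runs over the words in $X$ and $N_w$ is the corresponding product of the $N_\xi$. This inverse is a polynomial, hence $N_w=0$ for all sufficiently long $w$. The submodules $Q_j:=\bigcap_{|w|=j}\ker N_w$ therefore form a finite increasing filtration of $Q$ with $Q_0=0$ and $N_\xi Q_j\subset Q_{j-1}$.

The quotient $Q/Q_j$ embeds in a graded free module, so it is graded free and $Q_j$ is finitely generated. Thus $Q_j/Q_{j-1}\subset Q/Q_{j-1}$ is graded free as well. In a homogeneous basis adapted to the filtration, $M$ is unitriangular. The change to this basis is defined over $C$, which has property (E).
\end{proof}

\begin{cor}
\label{cor:vanish}
For $\opd\in\{\com,\ass\}$, every $F\in\GA_n(k)$ has $\kappa(F)=0$. For $\com$ and $n\geq 3$, one can take $m=n$ and $c=\det JF$.
\end{cor}

\begin{proof}
For $\ass$, this is Proposition \ref{prop:E} with $\Gamma=0$. For $\com$, it follows from Suslin's theorem \cite{Su} that $\mathrm{SL}_m(k[x])$ is generated by elementary matrices for $m\geq 3$.
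\end{proof}

\part{Limits of tame automorphisms}
\label{part:limits}

\section{A weak normal form for automorphisms}

This Section shows that, after adding variables and passing to a special fibre, an automorphism differs from a tame one by a pointed automorphism.

\begin{hyp}
\label{hyp:a}
The element $a\in R$ is such that $k=R/aR$ is a field and multiplication by $a$ is injective on free $\opd$-algebras. Reduction modulo $a$ is denoted by a bar.
\end{hyp}

\subsection{Reduction to pointed automorphisms}

\begin{prop}
\label{prop:normal}
For $\overline F\in\GA_n(k)$, there is $T\in\GA_{2n}(R)$ that is tame over $R[a^{-1}]$ and satisfies
\[
\overline T\circ P_{J\overline F}=\overline F\times\id_n .
\]
\end{prop}

\begin{proof}
Choose arbitrary tuples $F$ and $G$ over $R$ that lift $\overline F$ and its inverse, and set
\[
T_0(x,y):=\Big(F(x)+ay,\ \ a^{-1}\big(G(F(x)+ay)-x\big)\Big).
\]
This is defined over $R$, since $G\circ F\equiv x$ modulo $a$. Over $R[a^{-1}]$ it is the composite of the tame automorphisms
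\[
(x,y)\mapsto(x,F(x)+ay),\qquad (x,u)\mapsto\big(u,a^{-1}(G(u)-x)\big).
\]
Its inverse is
\[
(u,v)\mapsto\Big(G(u)-av,\ \ a^{-1}\big(u-F(G(u)-av)\big)\Big),
\]
which is defined over $R$, since $F\circ G\equiv x$ modulo $a$. Hence $T_0\in\GA_{2n}(R)$.

Write $G(F(x))=x+aH(x)$. Modulo $a^2$, one has $G(F(x)+ay)\equiv x+aH(x)+a\,JG(F)\,y$. By the chain rule, $JG(F)$ reduces to $(J\overline F)^{-1}$, so that
\[
\overline{T_0}=\big(\overline F(x),\ \overline H(x)+(J\overline F)^{-1}y\big).
\]
Let $T$ be obtained by precomposing $T_0$ with the tame automorphism $(x,\,y-JF\,H(x))$. Then $\overline T=(\overline F(x),(J\overline F)^{-1}y)$, as required.
\end{proof}

\begin{thm}
\label{thm:family}
Let $\overline F\in\GA_n(k)$ have $\kappa(\overline F)=0$, so that $J\overline F\oplus 1_{m-n}$ is a product of elementary matrices and of $\mathrm{diag}(c,1,\ldots,1)$. Suppose that $c$ lifts to a unit of $R$. Then $\overline F\times\id_m$ is the reduction of an element of $\GA_{n+m}(R)$ that is tame over $R[a^{-1}]$.
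\end{thm}

\begin{proof}
Lifting the factors one at a time gives an invertible matrix $M$ over the enveloping algebra over $R$ such that $P_M$ is tame and $\overline M=J\overline F\oplus 1_{m-n}$. For $T$ as in Proposition \ref{prop:normal}, take $(T\times\id_{m-n})\circ P_M$.
\end{proof}

\subsection{Density and lifting}

Set $\GA_\infty(k):=\bigcup_n\GA_n(k)$ and $\TA_\infty(k):=\bigcup_n\TA_n(k)$. For $k$ algebraically closed and $\opd\in\{\com,\ass\}$, a subset of $\GA_\infty(k)$ is closed if, for all $n$ and $d$, it meets the variety of automorphisms in $n$ variables of degree at most $d$ in a Zariski closed set.

\begin{cor}
\label{cor:dense}
Let $\opd\in\{\com,\ass\}$ and $F\in\GA_n(k)$.
\begin{enumerate}
\item For some $m$, there is $T\in\GA_{n+m}(k[t])$ that is tame over $k[t,t^{-1}]$ and specializes at $t=0$ to $F\times\id_m$. For $\com$, one can take $m=n$.
\item If $k$ is algebraically closed, then $\TA_\infty(k)$ is dense in $\GA_\infty(k)$. Hence every automorphism is stably tame if and only if $\TA_\infty(k)$ is closed.
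\end{enumerate}
\end{cor}

\begin{proof}
For the first statement, apply Theorem \ref{thm:family} with $R=k[t]$ and $a=t$, using Corollary \ref{cor:vanish}. For $\com$ and $n\leq 2$, the automorphism $F$ is itself tame by the Jung--van der Kulk theorem, and the constant family can be used.

For the second, specialization of $T$ is a morphism from the affine line to a variety of automorphisms of bounded degree. It sends every non-zero point to a tame automorphism, and sends $0$ to $F\times\id_m$.
\end{proof}

\begin{cor}
For $\opd=\com$ and $k$ algebraically closed of characteristic zero, the stable affine group is a maximal closed subgroup of $\GA_\infty(k)$.
\end{cor}

\begin{proof}
Edo \cite{Ed} proved that a closed subgroup of $\GA_n(k)$ that strictly contains the affine group contains $\TA_n(k)$. Apply this for all large $n$ and use Corollary \ref{cor:dense}.
\end{proof}

\begin{cor}
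\label{cor:lift}
For $\opd=\com$, let $F\in\GA_n(\mathbb F_p)$ have Jacobian determinant one. Then $F\times\id_n$ lifts to an element of $\GA_{2n}(\zed)$ that is tame over $\zed[1/p]$.
\end{cor}

\begin{proof}
For $n\geq 3$, apply Theorem \ref{thm:family} with $R=\zed$, $a=p$, $m=n$ and $c=1$. For $n\leq 2$, the automorphism $F$ is tame of determinant one, so it is a product of elementary automorphisms with $u=1$, and these lift.
\end{proof}

\part{Differential graded algebras}
\label{part:dg}

\section{Cylinders and changes of basis}
\label{sect:cyl}

This Section proves Theorem \ref{THM:redundant}. All algebras are unital, associative $k$-algebras graded by $\zed$ or by $\zed/2r$, and differentials have degree $-1$.

\subsection{Cell algebras}

A \emph{basis} of a differential graded algebra is a finite homogeneous set that freely generates the underlying graded algebra. An \emph{elementary change} replaces a basis element $a_i$ by $ua_i+w$ of the same degree, where $u\in k^\times$ and $w$ is a polynomial in the other basis elements. Two bases are \emph{tamely equivalent} if they are related by elementary changes and reorderings.

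\begin{defn}
\
\begin{enumerate}
\item A \emph{cell algebra} is a differential graded algebra $A$ with a basis $a_1,\ldots,a_n$ such that $da_i\in k\langle a_1,\ldots,a_{i-1}\rangle$ for all $i$.
\item A \emph{stabilization} of $A$ is obtained by freely adjoining finitely many pairs $e',e$, of any degrees, with $de'=e$.
\item Two cell algebras are \emph{stably isomorphic} if they have isomorphic stabilizations. They are \emph{stably tame isomorphic}, written $A\sim B$, if the isomorphism can be chosen to identify the bases up to tame equivalence.
\end{enumerate}
\end{defn}

The inclusion of $A$ in a stabilization and the projection back to $A$ are quasi-isomorphisms. The Chekanov--Eliashberg algebra of a Legendrian knot, with coefficients in $k$, is a cell algebra when its generators are ordered by action.

For algebra maps $g_0,g_1$, a \emph{$(g_0,g_1)$-derivation} will mean a linear map $s$ of degree one such that
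\[
s(bc)=s(b)g_1(c)+(-1)^{|b|}g_0(b)s(c).
\]
It can be prescribed freely on a basis. When $g_0$ and $g_1$ commute with the differentials, $s$ is a \emph{homotopy} from $g_0$ to $g_1$ if $ds+sd=g_0-g_1$. The two sides of this equation satisfy the same Leibniz rule, so it suffices to check it on a basis.

\begin{defn}
Let $A'$ be a copy of $A$, with $b\mapsto b'$ the identification. The \emph{cylinder} $\cyl(A)$ is the graded algebra generated by $A$, $A'$ and a universal derivation $s\colon A\to\cyl(A)$ with respect to $b\mapsto b$ and $b\mapsto b'$. Its differential extends those of $A$ and $A'$, and is determined by $d(sb)=b-b'-s(db)$.
\end{defn}

This definition involves no choice of basis. Given any three bases of $A$, the first, the image in $A'$ of the second and the image under $s$ of the third together form a basis of $\cyl(A)$.

\subsection{Tameness is automatic}

\begin{thm}
\label{thm:redundant}
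If the cell algebras $A$ and $B$ are stably isomorphic, then $A\sim B$.
\end{thm}

\begin{proof}
After stabilizing, we may suppose that $A$ and $B$ are the same algebra, equipped with two bases $(a_i)$ and $(b_j)$ for each of which the differential is triangular. Consider the following two bases of the cylinder:
\[
\mathcal B_1=(a_i,\,b'_j,\,sb_j),\qquad \mathcal B_2=(a_i,\,b'_j,\,sa_i).
\]

In $d(sb_j)=b_j-b'_j-s(db_j)$, the terms $b_j$ and $s(db_j)$ are polynomials in the $a_i$ and in the $b'_l$ and $sb_l$ with $l<j$. Replacing the $b'_j$ by the $d(sb_j)$, in order of decreasing $j$, is thus a sequence of elementary changes. It transforms $\mathcal B_1$ into the basis of a stabilization of $(A,(a_i))$. Symmetrically, replacing the $a_i$ by the $d(sa_i)$ transforms $\mathcal B_2$ into the basis of a stabilization of $(A',(b'_j))$.

It remains to compare $\mathcal B_1$ and $\mathcal B_2$, which differ by a pointed automorphism. Namely, $(sa_i)$ and $(sb_j)$ are two homogeneous bases of the $(A,A')$-bimodule $A\,s(A)\,A'$. By Proposition \ref{prop:E}, the algebra $A\otimes (A')\op$ has property (E). The additional basis elements that this requires are supplied by stabilizing $\cyl(A)$. Each substitution in property (E) is then an elementary change, since its coefficients are polynomials in the $a_i$ and the $b'_j$. Hence $\mathcal B_1$ and $\mathcal B_2$ are tamely equivalent after stabilization.
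\end{proof}

\section{Quasi-isomorphisms and torsion}
\label{sect:torsion}

This Section compares stable tame isomorphism with quasi-isomorphism. The problem is first made linear, for an arbitrary grading; the linear problem is then solved for generators of non-negative degree.

\subsection{Reduction to linear extensions}

An \emph{extension} of a cell algebra $A$ is a cell algebra $M=A\langle c_1,\ldots,c_r\rangle$ whose ordered basis begins with that of $A$. Write $M\sim_A M'$ for stable tame isomorphism in which the basis of $A$ is left untouched. This relation is compatible with the free product $\sqcup_A$ over $A$.

\begin{lem}
\label{lem:homotopic}
Let $P=N\langle c_1,\ldots,c_r\rangle$ be an extension of $N$, and let $g_0,g_1\colon N\to M$ be homotopic maps to a cell algebra. For $j\in\{0,1\}$, let $M_j$ be the pushout of $P$ along $g_j$. Then $M_0\sim_M M_1$.
\end{lem}

\begin{proof}
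Let $s$ be the homotopy and $G\colon P\to M_1$ the canonical map. We extend $g_0$ to a map $\Psi\colon P\to M_1$, and $s$ to a homotopy $S$ from $\Psi$ to $G$, by setting recursively
\[
\Psi(c_i):=c_i+S(dc_i),\qquad S(c_i):=0.
\]
If $dS+Sd=\Psi-G$ on $N\langle c_1,\ldots,c_{i-1}\rangle$, then $d\Psi(c_i)=G(dc_i)+dS(dc_i)=\Psi(dc_i)$, and the homotopy equation holds on $c_i$ by definition. The induced map $M_0\to M_1$ is the identity on $M$ and is unitriangular in the $c_i$. It is therefore an isomorphism that identifies the bases up to tame equivalence.
\end{proof}

\begin{lem}
\label{lem:retract}
Let $M$ be an extension of $A$ such that $A\subset M$ is a quasi-isomorphism. There is a retraction $r\colon M\to A$, together with a homotopy $s$ from $\id_M$ to $r$ that vanishes on $A$.
\end{lem}

\begin{proof}
Suppose that $r$ and $s$ are defined on $A\langle c_1,\ldots,c_{i-1}\rangle$. The element $z:=c_i-s(dc_i)$ satisfies $dz=r(dc_i)\in A$. Since $M/A$ is acyclic, $z=\alpha+d\beta$ for some $\alpha\in A$ and $\beta\in M$. Set $r(c_i):=\alpha$ and $s(c_i):=\beta$.
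\end{proof}

\begin{nota}
\label{nota:E}
In this situation, replace each $c_i$ by $c_i-r(c_i)$, so that $I:=\ker r$ is the ideal generated by the $c_i$. Set $E:=I/I^2$. This is a differential graded $A$-bimodule that is free on the $c_i$, with triangular differential. Write $E[1]$ for its suspension and $T_A(-)$ for the tensor algebra over $A$.
\end{nota}

\begin{prop}
\label{prop:linearize}
The bimodule $E$ is contractible, and $M\sqcup_A T_A(E[1])\sim_A A$. In particular, $M\sim_A A$ if and only if $T_A(E[1])\sim_A A$.
\end{prop}

\begin{proof}
Adjoin generators $\hat c_i$ of degree $|c_i|+1$ to $M$. Let $\sigma$ be the $(\id,r)$-derivation that vanishes on $A$ and sends $c_i$ to $\hat c_i$, and set $d\hat c_i:=c_i-\sigma(dc_i)$. This defines an extension $P$ of $M$ in which $\sigma$ is a homotopy from the inclusion of $M$ to $r$. Replacing the $c_i$ by the $d\hat c_i$, in order of decreasing $i$, shows that $P\sim_A A$.

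By Lemmas \ref{lem:homotopic} and \ref{lem:retract}, $P$ is equivalent to its pushout along $r\colon M\to A\subset M$. In this pushout, $d\hat c_i$ is obtained from $-\sigma(dc_i)$ by setting all the $c_j$ to zero. Monomials of $dc_i$ that contain at least two of the $c_j$ contribute nothing, whereas $\alpha c_j\beta$, with $\alpha,\beta\in A$, contributes $-(-1)^{|\alpha|}\alpha\hat c_j\beta$. The pushout is thus $M\sqcup_A T_A(E[1])$, which gives the equivalence.

It follows that the quotient of this pushout by $A$ is acyclic. As a complex, $E[1]$ is a direct summand of that quotient, so $E$ is acyclic. An acyclic bimodule that is free with triangular differential is contractible, by constructing the contraction on one basis element at a time.
\end{proof}

Any quasi-isomorphism $f\colon A\to B$ of cell algebras gives rise to such an extension. The \emph{mapping cylinder} $M_f$ is the pushout of $\cyl(A)$ along $A'\cong A\to B$. It is obtained from $B$ by adjoining the $a_i$ and the $sa_i$, with
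\begin{equation}
\label{eqn:mapcyl}
d(sa_i)=a_i-f(a_i)-s(da_i).
\end{equation}
As in the proof of Theorem \ref{thm:redundant}, $M_f\sim_B B$. The retraction $M_f\to B$ given by $a_i\mapsto f(a_i)$ and $sa_i\mapsto0$ is thus a quasi-isomorphism. It restricts to $f$ on $A$, so $M_f$ is an extension of $A$ for which $A\subset M_f$ is a quasi-isomorphism.

\subsection{The torsion of a quasi-isomorphism}

From now on the grading is by $\zed$. Let $H$ be an algebra concentrated in degree zero and $\rho\colon A\to H$ a map of differential graded algebras.

\begin{defn}
Let $L(A)$ be the graded $H$-bimodule generated by a universal linear map $\delta\colon A\to L(A)$ of degree zero such that $\delta(bc)=\delta(b)\rho(c)+\rho(b)\delta(c)$. It is given the differential for which $d\delta=\delta d$.
\end{defn}

This is a bounded complex of free $H^e$-modules, based by the $\delta a_i$. A map $f$ over $H$ induces a chain map $L(f)$, whose matrix is the Jacobian matrix of $f$ with coefficients reduced to $H^e$.

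Set $\chi(A):=\sum_i(-1)^{|a_i|}$. A contractible bounded based complex of Euler characteristic zero has a Whitehead torsion in $K_1(H^e)/k^\times$, the class of the square matrix $d+h$ from odd to even degrees, where $h$ is a contraction. The torsion of a chain equivalence is that of its cone. We use the standard properties of this invariant \cite{Co}, in particular its additivity under composition.

\begin{hyp}
\label{hyp:conn}
The cell algebras $A$ and $B$ have generators in non-negative degrees. The algebra $H$ is $H_0(B)$, and $\rho\colon B\to H$ is the canonical map.
\end{hyp}

\begin{lem}
\label{lem:cone}
Let $f\colon A\to B$ be a quasi-isomorphism and $E$ the bimodule associated to $M_f$ in Notation \ref{nota:E}. Up to the signs of basis elements, the cone of $L(f)$ is the based complex $H\otimes_A E\otimes_A H$. In particular, $L(f)$ is a chain equivalence.
\end{lem}

\begin{proof}
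Extend $\rho$ to $M_f$ by the retraction to $B$. Equation \eqref{eqn:mapcyl} identifies $L(M_f)/L(A)$ with the cone of $-L(f)$. This based complex is unchanged when $c_i$ is replaced by $c_i-r(c_i)$. Since $M_f$ is non-negatively graded and $r$ is homotopic to the identity, $\rho r=\rho$. Hence $\rho(I)=0$ and $L(M_f)/L(A)=H\otimes_AE\otimes_AH$. This is contractible by Proposition \ref{prop:linearize}.
\end{proof}

When $\chi(A)=\chi(B)$, the \emph{torsion} $\tau(f)\in K_1(H^e)/k^\times$ is defined to be that of $L(f)$.

\begin{lem}
\label{lem:trade}
Let $A$ have generators in non-negative degrees, with $H_0(A)=H$. Let $E$ be a contractible $A$-bimodule that is free on a finite homogeneous basis. If $H\otimes_AE\otimes_AH$ has Euler characteristic zero and torsion zero, then $T_A(E)\sim_A A$.
\end{lem}

\begin{proof}
We modify $E$ by elementary changes of bimodule basis, and by adding or removing direct summands with basis $p,dp$. These moves preserve the hypotheses and the class of $T_A(E)$. The differential is always triangular when the basis is ordered by degree.

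Let $e$ be a basis element of the lowest degree, $m$. Then $de=0$, so $e=dz$ for some $z\in E$. Add a summand with basis $q,p$, where $dq=p$ and $|p|=m+1$, and replace $p$ by $p_1:=p+z$. Now $dp_1=e$, so $p_1$ and $e$ generate a subcomplex $D$. It has a contraction $h$ given by $h(e)=p_1$ and $h(p_1)=0$. On the bimodule generated by the other basis elements, write $d=d'+\theta$, where $\theta$ is the component in $D$. Since $d\theta+\theta d'=0$, one has
\[
d(v-h\theta v)=d'v-h\theta d'v .
\]
Replacing each other basis element $v$ by $v-h\theta v$ therefore splits off $D$, which is then removed. The net effect is to exchange $e$ for the element $q$ of degree $m+2$.

By repetition, we may assume that the basis consists of elements $p_i$ of degree $N$ and $q_i$ of degree $N+1$. The differential is then a matrix over $A_0^e$. Its image over $H^e$ is square and invertible, with zero class in $K_1(H^e)/k^\times$. Elementary matrices over $H^e$ lift to $A_0^e$, so after further moves this image is the identity matrix.

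It follows that $dq_i-p_i=dz_i$, where $z_i$ lies in the sub-bimodule generated by the $p_j$. Replacing $q_i$ by $q_i-z_i$ gives $dq_i=p_i$, so that $T_A(E)$ is a stabilization of $A$.
\end{proof}

\begin{thm}
\label{thm:torsion}
Under Hypothesis \ref{hyp:conn}, the following conditions are equivalent:
\begin{enumerate}
\item $A$ and $B$ are stably isomorphic;
\item $A$ and $B$ are stably tame isomorphic;
\item $\chi(A)=\chi(B)$ and there is a quasi-isomorphism $f\colon A\to B$ with $\tau(f)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
The first two conditions are equivalent by Theorem \ref{thm:redundant}.

Suppose that (2) holds, so that $\chi(A)=\chi(B)$. Let $f$ be the composite
\[
A\hookrightarrow \widetilde A\xrightarrow{\ \Phi\ }\widetilde B\twoheadrightarrow B,
\]
where $\Phi$ is a tame isomorphism between stabilizations, and pull back $\rho$ to all four algebras. Stabilization adds to $L(-)$ summands with basis $\delta e',\delta e$ and $d\delta e'=\delta e$, so the outer maps have torsion zero. An elementary change $a_i\mapsto ua_i+w$ induces $\delta a_i\mapsto u\,\delta a_i+\delta w$, where $\delta w$ is a combination of the other basis elements. Hence $L(\Phi)$ has torsion zero as well, and $\tau(f)=0$.

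Suppose that (3) holds. By Lemma \ref{lem:cone}, the bimodule $E[1]$ associated to $M_f$ satisfies the hypotheses of Lemma \ref{lem:trade}. Thus $T_A(E[1])\sim_AA$, and Proposition \ref{prop:linearize} gives $A\sim M_f\sim B$.
\end{proof}

\subsection{Examples}

\begin{exam}
Suppose that $H$ is $k$, a finitely generated free algebra or a polynomial algebra. Then $K_1(H^e)=k^\times$, by Proposition \ref{prop:E} or by Suslin's theorem. Moreover, $H^e$ maps to $k$, so the chain equivalence $L(f)$ forces $\chi(A)=\chi(B)$. Under Hypothesis \ref{hyp:conn}, the existence of a quasi-isomorphism $A\to B$ therefore implies $A\sim B$.
\end{exam}

\begin{exam}
\label{exam:torsion}
Choose a monic separable quadratic polynomial $g$, and a polynomial $u$ whose class in $K:=k[x]/(g)$ is a unit that does not lie in $k$. This is possible over every field: take $g=x^2-x$ if $k\neq\mathbb F_2$, and $g=x^2+x+1$ otherwise. Consider
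\[
A=k\langle x,a\rangle\ \subset\ B=k\langle x,a,p,q\rangle,\qquad da=g(x),\quad dq=u(x)p,
\]
where $x,p$ have degree $0$ and $a,q$ have degree $1$. Both algebras have $\chi=0$ and $H_0=K$. The bimodule generated by $p$ and $q$ is contractible, since $u$ is invertible in $H_0(A)$. Hence the inclusion is a quasi-isomorphism.

Let $f\colon A\to B$ be any quasi-isomorphism, inducing the automorphism $\vartheta$ of $K$. After extending scalars along the product $K^e\to K$, the complexes $L(A)$ and $L(B)$ become contractible, with differentials $\vartheta(g'(x))$ and $\mathrm{diag}(g'(x),u(x))$ respectively. Since $\vartheta(g'(x))=\pm g'(x)$, the image of $\tau(f)$ in $K^\times/k^\times$ is $u^{\pm1}$, which is non-trivial. By Theorem \ref{thm:torsion}, $A$ and $B$ are not stably isomorphic.
\end{exam}

\end{document}
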